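\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{{\bf Dimensional preimage entropies, Lyapounov exponents and dynamical degrees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Th\'elin bounded the dimensional preimage entropies of a meromorphic map from below in terms of the entropy and the Lyapounov exponents of an invariant measure. We prove his inequality in every admissible dimension, with no gap between the exponents and no assumption on the critical set.

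For endomorphisms of compact K\"ahler manifolds we replace it by an optimal bound in terms of dynamical degrees. This bound is the exact value of the entropy once a boundary effect is removed from the definition, and an example shows that this effect does occur.
\end{abstract}

Classification: 37B40, 37F10, 32H50.

\section*{{\bf Introduction}}

Throughout, $f$ is a dominating meromorphic self-map of a compact connected complex manifold $X$ of dimension $k$, with indeterminacy set $I$ and critical set $\mathcal C$, and $\omega$ is a Hermitian form on $X$.

Hurley \cite{Hu} defined an entropy by counting the orbits which end at a given point. De Th\'elin and Vigny \cite{DV} defined entropies $h^l_{top}(f)$ by counting orbits of local analytic sets of dimension $l$. In \cite{DT}, De Th\'elin combined the two ideas. Let us recall how.

Fix a finite atlas whose coordinates extend to neighbourhoods of the closures of the charts. A \emph{graph} of dimension $l$ and radius $R$ is the graph of a holomorphic $1$-Lipschitz map over an $l$-dimensional ball of radius $R$. It is centered at a point of a chart, we allow an affine unitary change of coordinates, and in this definition the norm is the maximum norm. Let $X_m^{\delta}$ be the set of graphs of dimension $m$ and radius $\delta$. Let $X_l^{\delta,n}$ be the set of graphs $W$ of dimension $l$ and radius $e^{-\delta n}$ such that $f^i(W)\cap I=\emptyset$ for $0\le i<n$.

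A family of sets is $(n,\delta)$-separated if any two members $W,W'$ satisfy $\dist(f^i(W),f^i(W'))\ge\delta$ for some $0\le i<n$, where $\dist$ is the infimum of the distances between points. For $Z\subset X$, let $N_l(Z,n,\delta)$ be the largest cardinality of an $(n,\delta)$-separated family of elements of $X_l^{\delta,n}$ contained in $f^{-n}(Z)$. For $\Delta\in X_m^\delta$ and $0<t<1$, we write $t\Delta$ for the concentric graph of radius $t\delta$. We set $\log 0=-\infty$.

\begin{Def}
For $0\le l\le m\le k$,
\begin{align*}
h^{top}_{(m,l)}(f)&=\limsup_{\delta\to0}\limsup_{n\to\infty}\frac1n\log\sup_{\Delta\in X_m^\delta}N_l(\Delta,n,\delta),\\
h^{int}_{(m,l)}(f)&=\limsup_{\delta\to0}\limsup_{n\to\infty}\frac1n\log\sup_{\Delta\in X_m^\delta}N_l(\tfrac12\Delta,n,\delta).
\end{align*}
\end{Def}

The first quantity is the dimensional preimage entropy of \cite{DT}. The second is an interior variant, which ignores the orbits ending near the boundary of $\Delta$.

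\begin{Pro}\label{monotone}
We have $h^{int}_{(m,l)}(f)\le h^{top}_{(m,l)}(f)\le h_{top}(f)$, and the first inequality is an equality for $m=0$. Both entropies are non-decreasing in $m$ and non-increasing in $l$.
\end{Pro}

Let $\mu$ be an ergodic invariant probability measure with Lyapounov exponents
$$\chi_1\ge\cdots\ge\chi_s>0\ge\chi_{s+1}\ge\cdots\ge\chi_k\ge-\infty .$$
The three theorems of \cite{DT} state that
$$h^{top}_{(k-p,k-p)}(f)\ge h_\mu(f)+2\chi_{s+1}+\cdots+2\chi_p$$
for $p=s$, for $p=k$, and for those $s<p<k$ such that $\chi_p>\chi_{p+1}$, provided that $\log\dist(\cdot,I\cup\mathcal C)$ is $\mu$-integrable. We remove both the gap condition and the condition on $\mathcal C$.

\begin{Thm}\label{th1}
Let $\mu$ be an ergodic invariant probability measure. If $I\neq\emptyset$, assume that $\int\log\dist(x,I)\,d\mu(x)>-\infty$. Then for every $p$ with $s\le p\le k$,
$$h^{top}_{(k-p,k-p)}(f)\ \ge\ h^{int}_{(k-p,k-p)}(f)\ \ge\ h_\mu(f)+2\chi_{s+1}+\cdots+2\chi_p .$$
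\end{Thm}

The remaining assumption is the usual one ensuring that the exponents exist. For holomorphic maps the theorem applies to all ergodic measures, even those carried by $\mathcal C$.

One would then like to know the true value of the entropies. When $X$ is K\"ahler, let $d_p=\lim_n(\int_X (f^n)^*\omega^p\wedge\omega^{k-p})^{1/n}\ge1$ be the dynamical degrees. The sequence $\log d_p$ is concave. We call $p_-$ and $p_+$ the first and the last index at which it is maximal.

\begin{Thm}\label{th2}
Let $f$ be a surjective holomorphic endomorphism of a compact K\"ahler manifold. For $0\le m\le k$ and $0\le l\le\min(m,k-p_-)$,
$$h^{top}_{(m,l)}(f)\ \ge\ h^{int}_{(m,l)}(f)\ =\ \max_{p\ge k-m}\log d_p .$$
In particular $h^{int}_{(k-p,k-p)}(f)=\log d_p$ for all $p\ge p_-$. The inequality is an equality if $m=0$ or $m\ge k-p_+$, hence always if $k\le 2$.
\end{Thm}

No degree is assumed to dominate the others. By Theorem \ref{th1}, the bound $\log d_p$ is at least as large as all the bounds given by measures. In the remaining range $0<m<k-p_+$, it is natural to expect that $h^{top}_{(m,l)}$ is still given by the degrees, or by a variational principle. Both expectations are false.

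\begin{Thm}\label{th3}
There are automorphisms $f_0$ and $f$ of projective manifolds of dimension $11$, with the same dynamical degrees, such that
$$h^{top}_{(1,1)}(f_0)=h^{int}_{(1,1)}(f)=\log d_{10}>0\qquad\text{and}\qquad h^{top}_{(1,1)}(f)\ge\tfrac{15}{14}\log d_{10}.$$
In particular $h^{top}_{(1,1)}(f)$ is larger than the supremum over $\mu$ of the bounds of Theorem \ref{th1}.
\end{Thm}

The conditions $p\ge s$ in Theorem \ref{th1} and $l\le k-p_-$ in Theorem \ref{th2} cannot be relaxed:

\begin{Pro}\label{torus}
Let $f$ be a surjective linear endomorphism of a complex torus, with $s$ eigenvalues of modulus larger than $1$, so that $p_-=s$. Then $h^{top}_{(m,l)}(f)=-\infty$ for $l>k-s$.
\end{Pro}

\begin{Rem}
It is observed in \cite{DT} that $h^{top}_{(k,l)}(f)\le h^l_{top}(f)$, and the question of equality is left open. In the setting of Theorem \ref{th2} equality holds for $l\le k-p_-$, both sides being $h_{top}(f)$. It fails in general. For multiplication by $2$ on the square of an elliptic curve, horizontal discs give $h^1_{top}(f)\ge\log4$, while $h^{top}_{(2,1)}(f)=-\infty$.
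\end{Rem}

On $\Pp^k$ we have $p_-=k$, but our method also reaches positive values of $l$. Let $T$ be the Green current and $J_p$ the support of $T^p$.

\begin{Thm}\label{th4}
Let $f$ be an endomorphism of $\Pp^k$ of degree $d\ge2$, and let $1\le p<k$ be such that $J_p\ne J_{p+1}$. Then for $l=k-p$ and all $m\ge l$,
$$h^{int}_{(m,l)}(f)=h^{top}_{(m,l)}(f)=h^l_{top}(f)=p\log d .$$
\end{Thm}

The last equality was proved in \cite{DV} for generic endomorphisms of $\Pp^2$ with $J_1\neq J_2$. It is also shown there that it fails for Latt\`es maps. Thus the entropies with $l>k-p_-$ are not functions of the degrees, and we do not compute them in general. Theorem \ref{th2} does not extend to meromorphic maps, since Guedj \cite{Gu} gave a rational map of $\Pp^2$ with $d_2>1$ and zero entropy. We do not know whether the assumption on $I$ in Theorem \ref{th1} can be weakened to the integrability of $\log^+\|Df\|$.

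Several ideas below come from earlier work. Finding $\Delta$ by comparing volumes of projections is the strategy of \cite{DT}. The case $p=k$ of Theorem \ref{th1} is related to the folding Ruelle inequality for smooth maps \cite{Li,LW}. In Theorem \ref{th2}, the case $m=0$ is essentially due to Misiurewicz and Przytycki \cite{MP}, and the case $(m,l)=(k,0)$ is the theorem of Gromov and Yomdin \cite{Gr1,Yo}, whose two methods we use. Yomdin's theory was applied to dimensional entropies by Buzzi \cite{Bu} and to the separation of discs in \cite{DV}. Our main new tool is Proposition \ref{discs}, which produces large graphs in $f^{-n}(\Delta)$ from a comparison of two Jacobians. It replaces the graph transform, and so it needs no gap.

The first section contains the proofs of the two propositions above. In the second we establish this tool and then prove the four theorems.

\section{\bf Proofs of the properties}

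\begin{proof}[Proof of Proposition \ref{monotone}]
The first sentence is clear from the definitions. For the second we argue as in \cite{DT}. Freezing one variable in a graph gives the monotonicity in $l$. Next, in coordinates centered at its center, $\Delta\in X^\delta_m$ is the graph of a map $(\Phi_1,\dots,\Phi_{k-m})$. The graph $\Delta'$ of $(\Phi_2,\dots,\Phi_{k-m})$, seen as a map of $m+1$ variables, belongs to $X_{m+1}^\delta$. Since $|\Phi_1(z)|\le\|z\|$, we have $\Delta\subset\Delta'$ and $\frac12\Delta\subset\frac12\Delta'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{torus}]
Let $A$ be the lift of $f$ to $\Cc^k$. Suppose that $W\in X_l^{\delta,n}$ and $f^n(W)\subset\Delta$, with $\delta$ small. The image under $A^n$ of a lift of $W$ is connected and projects into $\Delta$, so its diameter is bounded. By Cauchy's inequality, $\|A^nv\|\le Ce^{\delta n}\|v\|$ for all $v$ tangent to $W$ at its center. If $l>k-s$, one such $v\ne0$ lies in the unstable space of $A$. This is impossible for $\delta$ small and $n$ large.
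\end{proof}

From now on norms are Euclidean, and $B_n(x,\rho)$ is the ball for the distance $\max_{0\le i<n}\dist(f^i(x),f^i(y))$. A \emph{coordinate projection} is a map $\pi$ from a chart of the atlas to $\Cc^p$ given by $p$ of the coordinates. There are finitely many of them and their images are bounded. A \emph{plaque} of dimension $k-p$ is a fibre of such a map. We give $\Cc^0$ volume $1$. Our lower bounds for $h^{int}$ will all end with the following remark.

\begin{Lem}\label{plaque}
Fix $\delta$ small and a sequence $\eta_n\to0$. Let $P$ be a plaque of dimension $m$. Let $W_1,\dots,W_N\in X_m^{\delta,n}$ be contained in $f^{-n}(P)$ and pass through $(n,2\delta)$-separated points, and suppose that all the $f^i(W_j)$, $0\le i\le n$, have diameter at most $\eta_n$. If $n$ is large, there is $\Delta\in X^\delta_m$ with $N_m(\frac12\Delta,n,\delta)\ge N/C(\delta)$.
\end{Lem}

\begin{proof}
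The $W_j$ are $(n,\delta)$-separated. Cover $P$ by $C(\delta)$ sets $\frac14\Delta$, where $\Delta\in X_m^\delta$ is a flat polydisc in the plane of $P$. Each $f^n(W_j)$ lies in one of the sets $\frac12\Delta$.
\end{proof}

\section{\bf Proofs of the Theorems}

\subsection{\bf Boxes and graphs}

Let $Q=[0,1]^{2k}$ and $p+m=k$. For $\phi:Q\to\Rr^{2p}$, put $J\phi=d\phi_1\wedge\dots\wedge d\phi_{2p}$, with $J\phi=1$ if $p=0$. If $\theta:Q\to\Rr^{2m}$ and $F=(\phi,\theta)$, then wherever $J\phi\ne0$,
\begin{equation}\label{det}
|\det DF|=|J\phi|\cdot|\det (D\theta|_{\ker D\phi})| .
\end{equation}
The point of the next lemma is that the size of the pieces of fibres which it produces does not depend on $a$.

\begin{Lem}\label{local}
For $r\ge2$ there is $c=c(k,r)>0$ with the following property. Let $F=(\phi,\theta)$ be of class $C^r$, with $\|D^jF\|\le1$ for $1\le j\le r$. Put $a=\max_Q|J\phi|$. Assume that $a>0$ and that, for some $0<b\le1$,
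$$\max_Q|\det DF|\ge ab,\qquad \eta:=\max_Q\|D^rF\|\le c\,(ab)^2 .$$
Then there is a ball $B\subset Q$ such that:

1) $\vol\phi(B)\ge c\,ab^{2k+1}$;

2) for each $z\in B$ there is a $C^1$ map $\tau:B(\theta(z),cb^2)\to Q\cap\{\det DF\neq0\}$ with $F(\tau(w))=(\phi(z),w)$ and $\|D\tau\|\le2/b$.
\end{Lem}

\begin{proof}
All constants depend only on $k$ and $r$. Note that $a\le1$. Let $P$ be a Taylor polynomial of $F$ of degree $r-1$, so that $\|F-P\|_{C^2}\le C\eta$. Then $J\phi$ is $C\eta$-close, in the $C^1$ norm, to a form whose coefficients are polynomials of bounded degree. On such forms the $C^0$ and $C^1$ norms over $Q$ are equivalent. Hence
$$\|D(J\phi)\|\le C(a+\eta)\le C'a .$$
As $\det DF$ is the coefficient of $J\phi\wedge d\theta_1\wedge\dots\wedge d\theta_{2m}$, its derivative is also $O(a)$. So there is an open ball $B$ of radius $c_1b$ whose double $2B$ lies in $Q$, with $|\det DF|\ge\gamma:=ab/2$ on $2B$.

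By (\ref{det}), the determinant of $D\theta|_{\ker D\phi}$ has modulus at least $b/2$ on $2B$. Since $\|D\theta\|\le1$, the inverse of this map has norm at most $2/b$. Thus $\theta$ is a local diffeomorphism on the closed submanifold $\{\phi=\phi(z)\}$ of $2B$, and lifting a path multiplies its length by at most $2/b$. The segments of length less than $c_1b^2/2$ issued from $\theta(z)$ can therefore be lifted from $z\in B$ without leaving $2B$. These lifts define $\tau$, and 2) follows.

For 1) we bound the multiplicity of $F$ on $B$. Let $t=c_2\gamma$ with $c_2=\min(c_1,1/8)$, and let $z\in B$. We have $\|DF(z)^{-1}\|\le1/\gamma$, and $\|DF-DF(z)\|\le\gamma/4$ on $B(z,2t)\subset 2B$. So $F$ is injective on this ball. If $c$ is small, then $\|DP-DF(z)\|\le\gamma/2$ on $B(z,t)$ and $\|P(z)-F(z)\|<\gamma t/2$. So $P$ is a diffeomorphism on $B(z,t)$, and its image contains $B(P(z),\gamma t/2)$, hence $F(z)$.

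It follows that distinct points of $B\cap F^{-1}(w)$ give distinct non-degenerate solutions of $P=w$. By B\'ezout's theorem there are at most $r^{2k}$ of them. The area formula gives $\vol F(B)\ge r^{-2k}\gamma\vol B$. Since $F(B)\subset\phi(B)\times\theta(B)$ and $\theta(B)$ has bounded volume, we obtain 1).
\end{proof}

\begin{Def}
Fix $\eps>0$ and $r\ge2$. A \emph{box} of length $n$ is a $C^r$ map $\sigma:Q\to X$ such that $f^i\sigma(Q)\cap I=\emptyset$ for $i<n$ and, in the charts of the atlas,
$$\|D^j(f^i\circ\sigma)\|\le e^{-j\eps n}\qquad(0\le i\le n,\ 1\le j\le r).$$
\end{Def}

We also use the word for the image $\sigma(Q)$. The sets $f^i\sigma(Q)$ have diameter $O(e^{-\eps n})$, so each lies in a chart when $n$ is large. Let $\pi$ and $\pi'$ be coordinate projections to $\Cc^p$ and $\Cc^m$, defined on $f^n\sigma(Q)$ and $\sigma(Q)$ respectively. Using real determinants, we put
$$a(\sigma)=\max_Q|J(\pi f^n\sigma)|,\qquad v(\sigma)=\max_Q|\det D(\pi f^n\sigma,\pi'\sigma)|\le a(\sigma).$$

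\begin{Pro}\label{discs}
Let $\delta,\beta,M>0$ satisfy $4\beta<\delta$ and $r\eps>2(M+\beta)$. There is $c>0$ such that the following holds for $n$ large and every box with $a(\sigma)\ge e^{-Mn}$.

1) $\vol\pi f^n\sigma(Q)\ge c\,a(\sigma)$.

2) If $v(\sigma)\ge e^{-\beta n}a(\sigma)$, there is an open set $Y(\sigma)\subset\pi f^n\sigma(Q)$ of volume at least $c\,e^{-(2k+1)\beta n}a(\sigma)$ such that, for each $y\in Y(\sigma)$, the set $\sigma(Q)\cap f^{-n}(\pi^{-1}(y))$ contains an element of $X_m^{\delta,n}$.
\end{Pro}

\begin{proof}
We apply Lemma \ref{local} twice with $\phi=\pi f^n\sigma$. Each time $\eta\le2e^{-r\eps n}$, so the condition on $\eta$ holds for $n$ large. For 1), take for $\theta$ half the orthogonal projection onto the kernel of $D\phi$ at a point where $|J\phi|$ is maximal, and $b=4^{-m}$.

For 2), take $\theta=\pi'\sigma$, $b=e^{-\beta n}$ and $Y(\sigma)=\phi(B)$. For $y\in Y(\sigma)$ we get a map $\psi=\sigma\circ\tau$ on a ball $B(w_0,cb^2)$ of $\Cc^m$, with
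$$(\pi f^n,\pi')(\psi(w))=(y,w),\qquad\|D\psi\|\le2/b .$$
The holomorphic map $(\pi f^n,\pi')$ is locally invertible at $\psi(w)$, because $\det DF(\tau(w))\ne0$. Hence $\psi$ is holomorphic. By Cauchy's inequality, $\|D^2\psi\|\le Cb^{-3}$ on the ball of half radius. So $\|D\psi-D\psi(w_0)\|=o(1)$ on $B(w_0,4\sqrt k\,e^{-\delta n})$. Moreover $\|D\psi(w_0)u\|\ge\|u\|$ for all $u$, since $\pi'\psi$ is the identity. The image of this last ball is therefore the graph of an $o(1)$-Lipschitz holomorphic map over a part of its tangent plane at $\psi(w_0)$, and this part contains the ball of radius $2\sqrt k\,e^{-\delta n}$.
\end{proof}

\subsection{\bf Proof of Theorem \ref{th1}}

Put $m=k-p$ and $\Sigma=\chi_{s+1}+\dots+\chi_p$. We may assume that $\Sigma>-\infty$. We first solve the linearized orbit equation along a typical orbit. From this we obtain a box around the orbit, and we conclude with Proposition \ref{discs}.

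\subsubsection{Linear estimates}

Choose holomorphic charts $\tau_x:B(0,\eps_0)\subset T_xX\to X$ with $\tau_x(0)=x$ and $D\tau_x(0)=\mathrm{id}$, with uniform bounds on their derivatives and on those of their inverses. Put $f_x=\tau_{f(x)}^{-1}\circ f\circ\tau_x$. The \L ojasiewicz inequality, applied on a resolution of the graph of $f$, bounds $\|Df\|$ by a negative power of the distance to $I$. With Cauchy's inequality we get a function $K(x)=C\dist(x,I)^{-q}\ge1$, constant if $I=\emptyset$, such that on $B(0,1/K(x))$ the chart $\tau_x$ avoids $I$, the map $f_x$ is defined, and $\|Df_x\|,\|D^2f_x\|\le K(x)$. Write $x_i=f^i(x)$. As $\log K$ is integrable, $\max_{i\le n}K(x_i)=e^{o(n)}$ almost everywhere.

\begin{Lem}\label{subadd}
Let $\varphi_n\ge0$ be integrable functions with $\varphi_{i+j}\le\varphi_i+\varphi_j\circ f^i$ and $\varphi_n/n\to0$ almost everywhere. Then $\max_{0\le i<j\le n}\varphi_{j-i}(x_i)=o(n)$ almost everywhere.
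\end{Lem}

\begin{proof}
Cut $[i,j]$ into intervals of length $N$ and two shorter ends, and average over the $N$ possible positions of the cuts. This gives
$$\varphi_{j-i}(x_i)\le\frac1N\sum_{t<n}\varphi_N(x_t)+2N\max_{t<n}\varphi_1(x_t).$$
By Birkhoff's theorem the right side is $\frac nN\int\varphi_N\,d\mu+o(n)$. By Kingman's theorem, $\frac1N\int\varphi_N\,d\mu\to0$.
\end{proof}

We use the one-sided Oseledets theorem \cite{Ru}, which allows non-invertible matrices and only requires the integrability of $\log^+$ of their norms. It gives $\frac1n\log\|\Lambda^jDf^n(x)\|\to\chi_1+\dots+\chi_j$. It also shows that the vectors of exponent $\le0$ form a measurable subspace $V(x)$ of dimension $k-s$, with $Df(V(x))\subset V(f(x))$. In the decompositions $V^\perp\oplus V$, write
$$Df(x_i)=\begin{pmatrix}U_i&0\\ C_i&S_i\end{pmatrix},\qquad U_{i,j}=U_{j-1}\cdots U_i,\qquad S_{i,j}=S_{j-1}\cdots S_i .$$
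We claim that, almost everywhere,
\begin{equation}\label{unif}
\max_{0\le i\le j\le n}\big(\|S_{i,j}\|+\|U_{i,j}^{-1}\|\big)\le e^{o(n)} .
\end{equation}
For $S$, apply Lemma \ref{subadd} to $\log^+\|S_{0,n}\|$. Now for $u\in V(x)^\perp$,
$$Df^n(x)u=U_{0,n}u+\sum_{i<n}S_{i+1,n}C_iU_{0,i}u .$$
If $u$ has exponent $\le0$ for the cocycle $U$, this shows that $u\in V(x)$, so $u=0$. Thus all the exponents of $U$ are positive. By Birkhoff's theorem $\log|\det U_0|$ is then integrable, and so is $\log^+\|U_0^{-1}\|$. Lemma \ref{subadd} applies to $\log^+\|U_{0,n}^{-1}\|$, and (\ref{unif}) is proved.

Given $\xi=(\xi',\xi'')\in V(x_n)^\perp\times V(x_0)$ and $w_i=(w_i',w_i'')\in T_{x_{i+1}}X$, the system
$$v_{i+1}=Df(x_i)v_i+w_i\quad(0\le i<n),\qquad v_n'=\xi',\quad v_0''=\xi''$$
has a unique solution $v=G(\xi,w)$, where $v_i=(v'_i,v''_i)\in T_{x_i}X$. Namely
$$v_i'=U_{i,n}^{-1}\xi'-\sum_{i\le j<n}U_{i,j+1}^{-1}w_j',\qquad v_i''=S_{0,i}\xi''+\sum_{j<i}S_{j+1,i}(C_jv_j'+w_j'').$$
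By (\ref{unif}), $\|G\|\le e^{o(n)}$ for the supremum norms on sequences. So for fixed $\eps>0$, the set $\Omega_n$ of points $x$ such that
$$\|G\|\le e^{\eps n},\qquad\max_{i\le n}K(x_i)\le e^{\eps n},\qquad\|\Lambda^pDf^n(x)\|\ge e^{n\Sigma-\eps n}\|\Lambda^sDf^n(x)\|$$
has measure tending to $1$.

\subsubsection{Construction of the boxes}

\begin{Lem}\label{typical}
Fix $\eps>0$ and $r\ge2$, and put $\beta=30k^2\eps$. For $n$ large and $x\in\Omega_n$, there are a box $\sigma$ with $\sigma(0)=x$ and projections $\pi,\pi'$ such that $a(\sigma)\ge e^{2n\Sigma-\beta n}$ and $v(\sigma)\ge e^{-\beta n}a(\sigma)$.
\end{Lem}

\begin{proof}
We use Perron's method. Write $f_{x_i}=Df(x_i)+R_i$ and $R(v)=(R_i(v_i))_{i<n}$. On the ball $\|v\|\le e^{-3\eps n}$ the map $R$ is $e^{-2\eps n}$-Lipschitz. For $\|\xi\|\le e^{-5\eps n}$, the map $v\mapsto G(\xi,R(v))$ is thus a contraction of this ball. Its fixed point $v(\xi)$ is holomorphic in $\xi$ and satisfies $v_{i+1}=f_{x_i}(v_i)$, $v(0)=0$ and $Dv(0)=G(\cdot,0)$.

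Identify the space of $\xi$ unitarily with $\Cc^k$, and put $\gamma(\zeta)=\tau_x(v_0(e^{-5\eps n}\zeta))$ on the unit ball. For $i\le n$, the map $f^i\gamma$ is holomorphic, avoids $I$ and stays $O(e^{-3\eps n})$-close to $x_i$. So its derivatives up to order $r$ are uniformly bounded on $B(0,1/2)$. Moreover
$$|\det\nolimits_{\Cc} D\gamma(0)|=e^{-5k\eps n}|\det\nolimits_{\Cc} U_{0,n}|^{-1}\ge e^{-5k\eps n}\|\Lambda^sDf^n(x)\|^{-1}.$$

Let $A$ be the matrix of $Df^n(x)$ in charts of the atlas containing the images of $\gamma$ and $f^n\gamma$. Order its rows so that, for each $j$, the $j$-th row is at the largest possible distance $t_j$ from the span of the preceding ones. Then $A$ is within $\sqrt k\,t_j$ of a matrix of rank less than $j$, so its $j$-th singular value is at most $\sqrt k\,t_j$. The wedge product of the first $j$ rows thus has norm $t_1\cdots t_j\ge c\|\Lambda^jA\|$, and one of their $j\times j$ minors is of comparable size. So if $\pi_j$ is the projection to the first $j$ coordinates, there is a coordinate projection $\pi_j'$ to $\Cc^{k-j}$ with
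$$|\det\nolimits_\Cc D(\pi_jf^n,\pi_j')(x)|\ge c\,\|\Lambda^jDf^n(x)\| .$$
For $F_j=(\pi_jf^n\gamma,\pi_j'\gamma)$ we get
$$|\det\nolimits_\Cc DF_s(0)|\ge c\,e^{-5k\eps n},\qquad|\det\nolimits_\Cc DF_p(0)|\ge c\,e^{n\Sigma-6k\eps n}.$$
The first inequality implies that $\|DF_s^{-1}\|\le Ce^{5k\eps n}$ on $B(0,e^{-6k\eps n})$.

Put $\sigma(t)=\gamma(e^{-7k\eps n}t)$ for $t\in Q$, and $\pi=\pi_p$. For $n$ large $\sigma$ is a box, and the second inequality gives
$$a(\sigma)\ge c\,\big(e^{-7kp\eps n}e^{n\Sigma-6k\eps n}\big)^2\ge e^{2n\Sigma-\beta n}.$$
Let $t$ be a point where $|J(\pi f^n\sigma)|$ is maximal, and let $N$ be the kernel of $D(\pi f^n\sigma)(t)$. It is a complex subspace of dimension $m$. As $p\ge s$, the map $D(\pi_sf^n\sigma)(t)$ vanishes on $N$. The bound on $DF_s^{-1}$ then gives $\|D\sigma(t)u\|\ge c\,e^{-12k\eps n}\|u\|$ for $u\in N$. By the Cauchy--Binet formula there is a coordinate projection $\pi'$ to $\Cc^m$ such that the real determinant of $D(\pi'\sigma)(t)|_N$ has modulus at least $c\,e^{-24km\eps n}\ge e^{-\beta n}$. We conclude by (\ref{det}).
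\end{proof}

\subsubsection{End of the proof}

Let $h<h_\mu(f)$. There is $\rho>0$ such that, for $n$ large, every set of measure at least $1/2$ contains at least $e^{nh}$ points which are $(n,\rho)$-separated. This is due to Katok \cite{Ka}. We recall the argument, to make clear that the continuity of $f$ is not used. Take $\kappa>0$ and a finite partition $\mathcal P$ with negligible boundary such that $h_\mu(f,\mathcal P)>h+2\kappa$. Take $\rho$ such that the $\rho$-neighbourhood of the boundary has measure less than $\kappa/\log(1+\#\mathcal P)$. By the theorems of Shannon--McMillan--Breiman and Birkhoff, for $x$ outside a set of measure $o(1)$, the atom of $\bigvee_{i<n}f^{-i}\mathcal P$ containing $x$ has measure at most $e^{-n(h+2\kappa)}$, and $B_n(x,\rho)$ meets at most $e^{\kappa n}$ atoms. A maximal separated set of such points has the required cardinality.

Fix a small $\delta<\rho/4$. Choose $\eps$ such that $\beta=30k^2\eps<\delta/4$, put $M=2|\Sigma|+\beta$, and choose $r>2(M+\beta)/\eps$. Take at least $e^{nh}$ separated points in $\Omega_n$ and the boxes given by Lemma \ref{typical}. A fixed proportion of these boxes share the same projection $\pi$. The corresponding sets $Y(\sigma)$ of Proposition \ref{discs} lie in a bounded part of $\Cc^p$, and each has volume at least $c\,e^{2n\Sigma-(2k+2)\beta n}$. So some point $y$ belongs to at least
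$$c'e^{n(h+2\Sigma-(2k+2)\beta)}$$
of them. Each of these boxes contains an element of $X_m^{\delta,n}$ which $f^n$ maps into the plaque $\pi^{-1}(y)$. Lemma \ref{plaque} applies, and letting $\eps\to0$ we obtain
$$\liminf_n\frac1n\log\sup_{\Delta\in X_m^\delta}N_m(\tfrac12\Delta,n,\delta)\ge h+2\Sigma$$
for all small $\delta$. As $h<h_\mu(f)$ is arbitrary, Theorem \ref{th1} is proved.\qed

\subsection{\bf Proof of Theorem \ref{th2}}

From now on $f$ is holomorphic, and $L\ge2$ is a Lipschitz constant for $f$. We begin with the upper bound, because the proof of the lower bound uses it.

\subsubsection{The upper bound}

\begin{Pro}\label{upper}
Assume that $\omega$ is K\"ahler. Let $D>\max_{p\ge k-m}d_p$, let $\delta$ be small and let $\rho>0$. There is $C$ such that, for all $\Delta\in X_m^\delta$ and $n\ge1$, every $(n,\rho)$-separated subset of $f^{-n}(\frac12\Delta)$ has at most $Cn^{2m}D^n$ points.
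\end{Pro}

\begin{proof}
Recall that $d_p$ is the spectral radius of $f^*$ on $H^{p,p}(X,\Rr)$, and that $f_*f^*=d_k\,\mathrm{id}$. So $f^*$ is invertible, and by duality the spectral radius of $(f^*)^{-1}$ on $H^{a,a}(X,\Rr)$ is $d_{k-a}/d_k$. Since $f_*$ is injective and $X$ is K\"ahler, $f$ is finite. Hence $f^{-n}(\Delta)$ has pure dimension $m$.

In the integrals below, each component of $f^{-n}(\Delta)$ is counted with the local degree of $f^n$ at its generic point. With this convention,
\begin{equation}\label{push}
\int_{f^{-n}(t\Delta)}(f^i)^*\Theta=d_k^{\,i}\int_{f^{-(n-i)}(t\Delta)}\Theta\qquad(0\le i\le n).
\end{equation}
Write $\omega_i=(f^i)^*\omega$. We claim that for $0\le b\le m$, $t<1$ and $0\le n_1,\dots,n_b\le n$,
\begin{equation}\label{mixed}
\int_{f^{-n}(t\Delta)}\omega_{n_1}\wedge\dots\wedge\omega_{n_b}\wedge\omega_n^{m-b}\le C_t(n+1)^bD^n ,
\end{equation}
with $C_t$ independent of $\Delta$, $n$ and the $n_j$. For $b=0$ this follows from (\ref{push}). Assume it for $b-1$.

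Let $a_i=\#\{j:n_j\le i\}$. Define $c_i\in H^{a_i,a_i}(X,\Rr)$ by
$$c_0=[\omega]^{a_0},\qquad c_{i+1}=\big((f^*)^{-1}c_i\big)\cdot[\omega]^{a_{i+1}-a_i}.$$
We have $a_i\le m$, and $a_i$ jumps at most $m$ times. So $\|c_i\|\le C(D/d_k)^i$. Let $\alpha_i$ be the harmonic representative of $c_i$; in particular $\alpha_0=\omega^{a_0}$. By the $dd^c$-lemma,
$$\alpha_i\wedge f^*\omega^{a_{i+1}-a_i}-f^*\alpha_{i+1}=dd^c\beta_i$$
for a smooth real form $\beta_i$ of bidegree $(a_{i+1}-1,a_{i+1}-1)$, with $\beta_i=0$ if $a_{i+1}=0$. For each value of $(a_i,a_{i+1})$ we can choose $\beta_i$ linear in $c_i$. Therefore $\|\alpha_i\|_\infty+\|\beta_i\|_\infty\le C(D/d_k)^i$. Summing the successive differences of the forms $(f^i)^*\alpha_i\wedge\bigwedge_{n_j>i}\omega_{n_j}$, we get
$$\omega_{n_1}\wedge\dots\wedge\omega_{n_b}=(f^n)^*\alpha_n+\sum_{i=0}^{n-1}dd^c\Big((f^i)^*\beta_i\wedge\bigwedge_{n_j>i+1}\omega_{n_j}\Big).$$

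Let $t<t'<1$. Let $\chi\ge0$ be a smooth function of the base variables of $\Delta$, equal to $1$ on $t\Delta$ and compactly supported in $t'\Delta$, with $C^2$ norm bounded in terms of $t,t',\delta$. We integrate the last identity over $f^{-n}(\Delta)$ against $(\chi\circ f^n)\,\omega_n^{m-b}$. By (\ref{push}), the first term contributes $O(D^n)$. By Stokes' formula and the bound $\pm dd^c\chi\le C\omega$, the term of index $i$ contributes at most
$$C(D/d_k)^i\int_{f^{-n}(t'\Delta)}\omega_i^{a_{i+1}-1}\wedge\bigwedge_{n_j>i+1}\omega_{n_j}\wedge\omega_n^{m-b+1}.$$
The integrand is a pull-back by $f^i$, and $b-1$ factors precede $\omega_n^{m-b+1}$. By (\ref{push}) and the induction hypothesis, this is at most $CD^i(n+1)^{b-1}D^{n-i}$. Summing over $i$ proves (\ref{mixed}).

We conclude as in \cite{Gr1}. Take $\rho'<\rho/2$ with $L\rho'$ small compared to $\delta$. For $x\in f^{-n}(\frac12\Delta)$, the set
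$$Z=\{(z,f(z),\dots,f^{n-1}(z)):z\in f^{-n}(\tfrac34\Delta)\}$$
is a closed analytic set of pure dimension $m$ in $\prod_{i<n}B(f^i(x),\rho')$, and it passes through the center. By Lelong's inequality its volume there is bounded below, independently of $n$. For separated points these products are disjoint. The total volume of $Z$ is at most $\int_{f^{-n}(\frac34\Delta)}(\omega_0+\dots+\omega_{n-1})^m$, which is $O(n^{2m}D^n)$ by (\ref{mixed}).
\end{proof}

\subsubsection{Yomdin's theory}

Put $\|g\|_r=\max_{1\le j\le r}\sup\|D^jg\|$. The basic lemma of Yomdin and Gromov \cite{Yo,Gr2} reads as follows. \emph{If $g:Q\to\Rr^{2k}$ is $C^r$ and $\|D^rg\|\le1$, then $g^{-1}(B(0,1))$ is covered by the images of at most $C(k,r)$ maps $\psi:Q\to Q$ with $\|\psi\|_r\le1$ and $\|g\circ\psi\|_r\le1$.} We need its classical dynamical consequence (see also \cite{Bu}) in the following form.

\begin{Lem}\label{yomdin}
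For $\eps>0$ and $r\ge2$ there is $\rho>0$ such that, for $n$ large, every ball $B_n(x,\rho)$ is covered by at most $e^{3k\eps n}$ boxes.
\end{Lem}

\begin{proof}
We may increase $r$, so assume that $L^{2k/r}\le e^{\eps/4}$. Fix an integer $N$. Use the charts $\tau_{f^{tN}(x)}$, dilated by a factor comparable to $1/\rho$ so that the ball of radius $\rho$ falls in the unit ball. If $\rho$ is small in terms of $N$ and $r$, then in these charts $\|f^N\|_r\le CL^N$ on $B(0,1+2k)$.

Suppose that $\sigma:Q\to X$ meets $B_n(x,\rho)$, that $\|f^{tN}\sigma\|_r\le1$ in the dilated chart, and that $(t+1)N<n$. Then $\|f^{(t+1)N}\sigma\|_r\le C_rL^N$. Subdivide $Q$ to make the $r$-th derivative at most $1$, apply the basic lemma, and discard the maps which miss $B_n(x,\rho)$. This replaces $\sigma$ by at most $C_r'L^{2kN/r}$ maps $\sigma\circ\psi$, with $\|\psi\|_r\le1$, which cover $\sigma(Q)\cap B_n(x,\rho)$ and satisfy the same assumption at time $(t+1)N$. We choose $N$ so that $C'_rL^{2kN/r}\le e^{\eps N/2}$.

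By induction we cover $B_n(x,\rho)$ by $O(e^{\eps n/2})$ maps $\sigma$. By the chain rule and induction on $j$, the $j$-th derivative of a composition of at most $n$ maps with $\|\psi\|_r\le1$ is $O(n^{j-1})$. Hence $\|f^i\sigma\|_r\le Cn^r$ in the atlas for all $i\le n$. It remains to subdivide $Q$ into cubes of side about $e^{-\eps n}/(Cn^r)$.
\end{proof}

In particular, for any fixed $\rho'>0$ and $n$ large, an $(n,\rho')$-separated subset of $B_n(x,\rho)$ has at most $e^{3k\eps n}$ points.

\subsubsection{Construction of the graphs}

The idea is that a volume bounds $\sum v(\sigma)$ from below, while a count of orbits bounds $\sum a(\sigma)$ from above. If the two rates agree, then $v(\sigma)$ is comparable to $a(\sigma)$ for the boxes which matter, and Proposition \ref{discs} applies.

\begin{Pro}\label{criterion}
Let $p+m=k$ and $D\ge1$. Let $U'\Subset U$ be open subsets of $X$, possibly equal to $X$. Assume that

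(i) $\int_{U'}(f^n)^*\omega^p\wedge\omega^m\ge D^ne^{-o(n)}$;

(ii) for each $\rho>0$, the $(n,\rho)$-separated subsets of $U\cap f^{-n}(P)$ have at most $D^ne^{o(n)}$ points, uniformly over the plaques $P$ of dimension $m$.

Then $h^{int}_{(m,m)}(f)\ge\log D$.
\end{Pro}

\begin{proof}
We choose the constants in the following order. Fix $\kappa_0>0$, and let $\rho_0$ be given by Lemma \ref{yomdin} for $(\kappa_0/3k,2)$. Fix a small $\delta<\rho_0/2$. Take $0<\kappa<1$ with $\beta:=5\kappa<\delta/4$, and put $\eps=\kappa/3k$ and $M=2k\log L+4$. Take $r>2(M+\beta)/\eps$, and let $\rho$ be given by Lemma \ref{yomdin} for $(\eps,r)$. Below, $n$ is large.

\medskip
{\bf Step 1: A family of boxes.} Let $E$ be a maximal $(n,\rho/4)$-separated subset of $U'$. For $x\in E$, cover $U'\cap B_n(x,\rho/4)$ by at most $e^{\kappa n}$ boxes which meet this set. We obtain a family $\mathcal B$ of boxes which cover $U'$ and lie in $U$. If a box attached to $x$ meets $B_n(z,\rho/2)$, then $x\in B_n(z,\rho)$, and there are at most $e^{\kappa n}$ such $x$. So every ball $B_n(z,\rho/2)$ meets at most $e^{2\kappa n}$ boxes of $\mathcal B$. We have then:

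(a) for each plaque $P$ of dimension $m$, the set $f^{-n}(P)$ meets at most $D^ne^{3\kappa n}$ boxes, by (ii);

(b) each ball $B_n(z,\rho_0)$ meets at most $e^{(\kappa_0+2\kappa)n}$ boxes, by the choice of $\rho_0$;

(c) $\#\mathcal B\le e^{(M-2)n}$, because $\#E=O(L^{2kn})$.

\medskip
{\bf Step 2: Selection of good boxes.} Choose charts containing $\sigma(Q)$ and $f^n\sigma(Q)$. On $\sigma(Q)$, the form $(f^n)^*\omega^p\wedge\omega^m$ is at most a constant times the sum, over the coordinate projections $\pi,\pi'$ of these charts, of the pull-backs of the Euclidean volume form by $(\pi f^n,\pi')$. The integral of such a pull-back over $\sigma(Q)$ is at most the corresponding $v(\sigma)$. By (i), there are therefore one pair $(\pi,\pi')$ and a subfamily of $\mathcal B$ on which it is defined such that
$$\sum v(\sigma)\ge D^ne^{-\kappa n}.$$
Discard the boxes with $a(\sigma)<e^{-Mn}$. By (c) they contribute at most $e^{-2n}$. For the others, Proposition \ref{discs} 1) and (a) give
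$$\sum a(\sigma)\le C\int_{\Cc^p}\#\{\sigma:y\in\pi f^n\sigma(Q)\}\,dy\le C'D^ne^{3\kappa n}.$$
So the boxes with $v(\sigma)<e^{-\beta n}a(\sigma)$ contribute at most $C'D^ne^{-2\kappa n}$ to $\sum v(\sigma)$. We discard them too. Proposition \ref{discs} 2) applies to all the remaining boxes, and these satisfy $\sum a(\sigma)\ge\sum v(\sigma)\ge\frac12D^ne^{-\kappa n}$.

\medskip
{\bf Step 3: Choice of the plaque.} It follows that some point $y$ belongs to at least $c\,D^ne^{-\kappa n-(2k+1)\beta n}$ of the sets $Y(\sigma)$. In each corresponding box, take an element of $X_m^{\delta,n}$ contained in $f^{-n}(\pi^{-1}(y))$, and a point on it. By (b), we can keep a proportion at least $e^{-(\kappa_0+2\kappa)n}$ of the boxes so that these points are $(n,\rho_0)$-separated. Lemma \ref{plaque} gives
$$\liminf_n\frac1n\log\sup_{\Delta\in X_m^\delta}N_m(\tfrac12\Delta,n,\delta)\ge\log D-\kappa_0-3\kappa-(2k+1)\beta .$$
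We let $\kappa$, then $\delta$, then $\kappa_0$ tend to $0$.
\end{proof}

\subsubsection{End of the proof}

Choosing one point in each graph of a separated family, we deduce from Proposition \ref{upper} that $h^{int}_{(m,l)}(f)\le\max_{q\ge k-m}\log d_q$.

Conversely, let $p=\max(k-m,p_-)$ and $m'=k-p$. Then $l\le m'\le m$, and by concavity $d_p=\max_{q\ge p}d_q=\max_{q\ge k-m}d_q$. Apply Proposition \ref{criterion} in dimension $m'$, with $U'=U=X$ and $D=d_p$. Condition (i) holds by the definition of $d_p$. Condition (ii) follows from Proposition \ref{upper}, since a plaque is covered by a bounded number of sets $\frac12\Delta$. With Proposition \ref{monotone} we get
$$h^{top}_{(m,l)}(f)\ge h^{int}_{(m,l)}(f)\ge h^{int}_{(m',m')}(f)\ge\log d_p .$$
If $m=0$ the two entropies coincide. If $m\ge k-p_+$, then $d_p$ is the largest degree, and $h^{top}_{(m,l)}(f)\le h_{top}(f)\le\log d_p$ by \cite{Gr1}.\qed

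\subsection{\bf Proof of Theorem \ref{th3}}

A Lipschitz holomorphic graph may oscillate very fast near its boundary. We exploit this in the spirit of the known examples of finite smoothness in real dynamics (see \cite{Yo,Bu}).

\subsubsection{Construction of the maps}

Let $j=e^{2\pi\sqrt{-1}/3}$ and $E=\Cc/\Zz[j]$. The matrix $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ acts on $E^2$. In suitable unitary linear coordinates it is $(u,v)\mapsto(\lambda^{-1}u,\lambda v)$, with $\lambda>1$. Multiplication by $j$ has nine fixed points in $E^2$. Let $S$ be the quotient by $\langle j\rangle$ of the blow-up of $E^2$ at these points. It is a smooth projective surface, on which $A$ induces an automorphism $g$. Near the point $o\in S$ given by the direction of the $u$-axis at the origin, $(w,t)=(u^3,v/u)$ are coordinates.

Put $X_0=E\times(E^2)^5$, $f_0=\mathrm{id}\times A^{\times5}$, $X=E\times S^5$ and $f=\mathrm{id}\times g^{\times5}$. The natural map $X_0\dashrightarrow X$ is a generically finite semi-conjugacy, so $f_0$ and $f$ have the same dynamical degrees \cite{DN}. We have $p_-=5$, $d_{10}=\lambda^2$ and $d_{11}=1$. By Theorem \ref{th2}, $h^{int}_{(1,1)}=2\log\lambda$ for both maps.

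The map $f_0^{-1}$ is $\lambda$-Lipschitz, and a graph of dimension $1$ and radius $\delta$ is covered by $O(\lambda^{2n})$ sets of diameter less than $\delta\lambda^{-n}$. Hence $h^{top}_{(1,1)}(f_0)=2\log\lambda$. It remains to prove that $h^{top}_{(1,1)}(f)\ge\frac{15}7\log\lambda$.

\subsubsection{Construction of $\Delta$}

Fix $0<\alpha<3/7$ and a small $\delta$, and put $M=\lfloor\lambda^{\alpha n}\rfloor$. Let $c_1,\dots,c_5$ be points of the unit disc, to be chosen later. For $|z|<1$, put
$$u_i(z)=Mz^{M^{i-1}}+c_i,\qquad w_i(z)=\lambda^{-3n}u_i(z)^3\qquad(1\le i\le5).$$
Then $|w_i|+|w_i'|=O(M^7\lambda^{-3n})$, which tends to $0$.

Take a chart of the atlas containing $(0,o,\dots,o)$. Choose affine unitary coordinates centered at this point, with first axis tangent to $E\times\{o\}^5$, and call $\zeta$ the first coordinate. Then $(\zeta,w_1,t_1,\dots,w_5,t_5)$ is also a local coordinate system. For $\delta$ small and $n$ large, the curve
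$$\Delta=\{\zeta=\delta z,\ w_i=w_i(z),\ t_i=0\ :\ |z|<1\}$$
has slope $O(\delta)+o(1)$ over the first axis, so it belongs to $X_1^\delta$. Its component $e(z)$ in $E$ has bounded derivative. The curve
$$\gamma(z)=\big(e(z),(u_1(z),0),\dots,(u_5(z),0)\big)$$
of $X_0$ projects, where the projection is defined, into $f^{-n}(\Delta)$.

For $0\le a<M^5$, let $z_a=(1-M^{-5})\exp(2\pi\sqrt{-1}\,a/M^5)$. Call $a$ \emph{good} if the five components of $\gamma(z_a)$ in $E^2$ are at distance at least $\kappa_1$ from the nine fixed points. For each $a$, the parameters $(c_i)$ for which this fails have volume $O(\kappa_1^2)$. So for a small constant $\kappa_1$ we can choose $(c_i)$ such that at least half of the indices are good.

The map $\xi\mapsto\gamma(z_a+M^{-5}\xi)$ has bounded derivative on the unit disc, and the derivative of its component $u_5$ has modulus at least $1/2$ at $0$. The image of $\{|\xi|<1/n\}$ is thus an almost flat disc of radius comparable to $1/n$. As the coordinates $v$ vanish on it, all its forward images under $f_0$ have diameter $O(1/n)$. If $a$ is good, the map $X_0\dashrightarrow X$ is a local biholomorphism near $\gamma(z_a)$, with uniform bounds. So for $n$ large, the projection of this disc contains a graph $W_a\in X_1^{\delta,n}$, and $W_a\subset f^{-n}(\Delta)$.

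\subsubsection{End of the proof}

Let $a\ne a'$, and write $a-a'=M^qb$ with $0\le q\le4$ and $b$ not divisible by $M$. For $i=5-q$, the numbers $z_a^{M^{i-1}}$ and $z_{a'}^{M^{i-1}}$ have the same modulus, which is at least $1/2$, and their arguments differ by $2\pi b/M$. Hence $2\le|u_i(z_a)-u_i(z_{a'})|\le2M$.

Fix $\kappa_0>0$ with $\lambda\kappa_0$ smaller than $2$ and than the injectivity radius of $E^2$. Each iteration divides the above difference by $\lambda$, and $M\lambda^{-n}\to0$. So at some time less than $n$ it lies in $[\kappa_0,\lambda\kappa_0]$. The points $\gamma(z_a)$ are therefore $(n,\kappa_0)$-separated for $f_0$.

We now pass to the quotient of $X_0$ by the group of isometries $H=\langle j\rangle^5$, which commutes with $f_0$. Fix an integer $N$ and put $\kappa_2=\lambda^{-N}\kappa_0/2$. Suppose that the image of $\gamma(z_a)$ in $X_0/H$ lies in the dynamical ball of length $n$ and radius $\kappa_2$ around the image of a point $x$. At each time $0,N,2N,\dots$ less than $n$, record an element of $H$ which brings the orbit of $x$ within $\kappa_2$ of that of $\gamma(z_a)$. Two points with the same record are not $(n,\kappa_0)$-separated. So the ball contains the images of at most $3^{5(n/N+1)}$ points $\gamma(z_a)$.

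We can thus keep at least $\frac12M^53^{-5(n/N+1)}$ good indices whose points are $(n,\kappa_2)$-separated in $X_0/H$. For $n$ large, the images of the corresponding $W_a$ in $X_0/H$ are $(n,\kappa_2/2)$-separated. The map $X\to X_0/H$ is equivariant and uniformly continuous. So these $W_a$ are $(n,\delta)$-separated in $X$ as soon as $\delta$ is small in terms of $N$. This gives
$$h^{top}_{(1,1)}(f)\ge5\alpha\log\lambda-\frac{5\log3}N .$$
We let $N\to\infty$ and $\alpha\to3/7$. The last assertion of Theorem \ref{th3} holds because the bounds of Theorem \ref{th1} are bounds for $h^{int}_{(1,1)}(f)$.\qed

\subsection{\bf Proof of Theorem \ref{th4}}

Since $J_{p+1}$ is a proper closed subset of $J_p$, there are open sets $U'\Subset U\Subset\Pp^k\setminus J_{p+1}$ such that $U'$ meets $J_p$. For the Fubini--Study form, $d^{-pn}(f^n)^*\omega^p$ converges to $T^p$. So condition (i) of Proposition \ref{criterion} holds with $D=d^p$. By a theorem of De Th\'elin and Dinh (see \cite[\S1.7]{DS}), the topological entropy of $f$ on a compact set disjoint from $J_{p+1}$, invariant or not, is at most $p\log d$. This gives (ii). Hence, for $l=k-p$ and $m\ge l$,
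$$p\log d\le h^{int}_{(l,l)}(f)\le h^{int}_{(m,l)}(f)\le h^{top}_{(m,l)}(f)\le h^{top}_{(k,l)}(f)\le h^l_{top}(f).$$
Finally $h^l_{top}(f)\le\max_{q\le k-l}\log d_q=p\log d$ by \cite[Theorem 1.1]{DV}.\qed

\end{document}
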